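# Sharp SAXS Bounds on the Polydispersity of Fractal Clusters in Gold–Polymer Thin Films

Claude

*Autonomous unpublished manuscript*

**Abstract**

Gold–polymer (PMMA–Au) films have been classified as monodisperse or polydisperse by fitting their Small Angle X-ray Scattering (SAXS) curves with one or two populations of fractal clusters. We replace the fit by an inequality. Three intensities, at arbitrary scattering vectors, give a closed-form lower bound on the width of the cluster size distribution. The distribution is arbitrary, and neither the Guinier range nor the power-law range has to be measured. The bound is sharp. It covers the exponential cutoff in bulk and planar geometry, the Gaussian cutoff in bulk, and an infinite family of other form factors. Applied to the published curves, it shows that the two low-dose films are polydisperse for all of these form factors. We also show that the monodispersity of the conducting film, and the number of populations in the other two, do not follow from their curves.

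*Keywords:* SAXS theory, fractal aggregates, polydispersity, cutoff function.

## I. Introduction.

SAXS is a standard probe of nanoparticle aggregates buried in a matrix. The intensity is usually fitted with a fractal structure factor [1,2], and the fit is then read as a statement about cluster sizes. Cattani and Bassalo [3] analyzed three gold-implanted PMMA films in this way. One population fitted the conducting film and two were needed for the others. They concluded that the films become monodisperse as the dose increases.

In this paper we determine which parts of such a conclusion can be proved. The fit assumes an exponential cutoff, three-dimensional clusters and a given number of populations. These assumptions matter, because the gold layer is only 6 nm thick while the fitted gyration radii reach 20 nm.

It has long been known that polydispersity bends Zimm plots [4,5], can change scattering exponents [6,7], and can be confused with a slower cutoff [8,9]. The existing quantitative methods need more information than we use:

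- Sorensen and Wang [10] obtain a width by comparing the Guinier and power-law ranges, given the single-cluster amplitude. Beaucage et al. [11] do the same for compact particles.
- Numerical inversions [12] require a specified form factor.
- The recent method of Steinitz et al. [13] largely removes the dependence on the form of the distribution. Its formulas are expansions for low angles and narrow distributions, with a known or independently constrained form factor.

Our inequality holds at every angle and for every width, and the form factor enters only through two constants. In the Guinier limit it reduces to the familiar ratio of moments. To our knowledge, the finite-angle inequality and its three-intensity form are new. They are needed here, since the PMMA–Au data begin beyond the Guinier range of the large clusters.

Section II describes the intensities. Section III proves the inequality, evaluates the two constants and treats the three films. Section IV discusses the results and their limits.

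## II. The Scattering Intensities.

Films 1, 2 and 3 of Ref. [3] received doses of 1.5, 1.0 and 0.8 × 10¹⁶ cm⁻². They lie above, at and below the percolation threshold, respectively. As in that work, we neglect interference between different clusters and write

$$I(q)\propto P(q)\,[1+T(z)],\qquad z=q^2, \tag{1}$$

where $P$ is the monomer form factor and

$$T(z)=\int_0^\infty F(zR^2)\,d\mu(R). \tag{2}$$

Here $R$ is the cluster size and $F$ is the form factor of one cluster, with $F(0)=1$. The measure $\mu$ is the size distribution weighted by the squared cluster mass. It is any nonzero positive measure for which $T$ is finite at $z>0$. We denote by $\Lambda\in[1,\infty]$ the ratio of the largest to the smallest size present. A monodisperse film has $\Lambda=1$.

A cluster of fractal dimension $D$ in $d$ dimensions has a pair-distance density proportional to $r^{D-1}h(r/R)$, where $h$ is the cutoff. Put

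$$a=D/2,\qquad b=a+\tfrac12,\qquad c=d/2 .$$

The Taylor coefficients of $F$ are $(-1)^n\langle (r/R)^{2n}\rangle/[4^n n!\,(c)_n]$. For $h(x)=e^{-x}$ and $h(x)=e^{-x^2/4}$ this gives, respectively,

$$F(z)={}_2F_1(a,b;c;-z),\qquad F(z)={}_1F_1(a;c;-z). \tag{3}$$

The first function with $d=3$ is Teixeira's form factor [1], used in Ref. [3] with $R=\xi$. With $d=2$ it describes clusters lying in a plane normal to the beam.

We also consider clusters whose pair separations are mixtures of Gaussians,

$$F(z)=\int_0^\infty e^{-zt}\,t^{a-1}H(t)\,dt, \tag{4}$$

where $H$ is any nonincreasing log-concave function normalized by $F(0)=1$. This family has the same form in both geometries. It contains the Debye function and the Fisher–Burford form factor $(1+z)^{-a}$ [14].

The curves fitted in Ref. [3], given by its Eqs. (4), (8), (12) and (13), correspond to

$$T\propto q^{-D}\,\Sigma(q),\qquad \Sigma(q)=\sum_i f_i(\sin\theta_i)^{D-1}\sin[(D-1)\theta_i],\qquad \theta_i=\arctan q\xi_i . \tag{5}$$

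Their parameters are listed in Table I. The raw intensities were not available to us. We therefore let Eq. (5) stand for the data, but only inside the windows where close agreement was reported. The high-$q$ power laws of Ref. [3] are not used.

**Table I.** Parameters reported in Ref. [3].

| Film | $D$ | $\xi_i$ (nm) | $f_i$ | Window (nm⁻¹) |
|---|---|---|---|---|
| 1 | 1.70 | 13.08 | 1 | 0.14–1.00 |
| 2 | 1.62 | 10.85, 2.98 | 0.370, 0.631 | 0.14–0.41 |
| 3 | 1.69 | 9.90, 3.829 | 0.41, 0.58 | 0.14–0.41 |

## III. Theoretical Analysis.

For a positive function $f(z)$ with $f'<0$, define

$$y_f=-\frac{f}{f'},\qquad \sigma_f=\frac{z}{y_f},\qquad p_f=y_f'=\frac{ff''}{f'^2}-1. \tag{6}$$

Thus $-2\sigma_f$ is the slope of $\ln f$ against $\ln q$. The function $p_f$ equals a constant $p\neq0$ exactly when $f^{-p}$ is linear in $z$. These quantities are unchanged by rescaling the intensity, and they satisfy

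$$z\sigma_f'=\sigma_f(1-\sigma_fp_f). \tag{7}$$

We say that a form factor $F\in C^2[0,\infty)$, with $F>0$ and $F'<0$, is *of class* $(p_-,p_+)$ if $\sigma_F$ is bounded and, for all $z$,

$$0\le p_-\le p_F\le p_+,\qquad \sigma_F\,(p_F+p_-)\le2. \tag{8}$$

Since $y_F\ge y_F(0)+p_-z$, we then have $p_-\sigma_F<1$.

Section III.1 bounds the polydispersity for any such $F$. Section III.2 shows that the form factors of Section II are of this kind, and Section III.3 applies the results.

### III.1. Polydispersity from Three Intensities.

Take $z_1<z_2<z_3$ and put $u_1=\ln[T(z_1)/T(z_2)]$ and $u_2=\ln[T(z_2)/T(z_3)]$. Define $\hat p$ by

$$\frac{e^{\hat p u_2}-1}{1-e^{-\hat p u_1}}=\frac{z_3-z_2}{z_2-z_1}. \tag{9}$$

The left side equals $\int_0^{u_2}e^{\hat px}dx\big/\int_{-u_1}^0e^{\hat px}dx$, which increases from 0 to $\infty$ with $\hat p$. The solution therefore exists and is unique. It is the exponent that makes the three values of $T^{-\hat p}$ collinear in $z$.

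Let $\hat T$ be the curve with constant $p=\hat p$ through the three values. Let $\hat\sigma$ be the smaller of the values of $\sigma_{\hat T}$ at $z_1$ and $z_3$. For $\hat p>0$,

$$\hat\sigma=\frac1{\hat p}\min\left\{\frac{z_1(e^{\hat pu_1}-1)}{z_2-z_1},\ \frac{z_3(1-e^{-\hat pu_2})}{z_3-z_2}\right\}. \tag{10}$$

Besides $\Lambda$, we use a polydispersity index of the usual moment type:

$$\Pi(z)=\langle R^2\rangle_z\,\langle R^{-2}\rangle_z\ge1 . \tag{11}$$

The average has weights proportional to $s(1-p_-s)F(zR^2)\,d\mu(R)$, where $s=\sigma_F(zR^2)$. For $p_-=0$, each cluster is weighted by its contribution to $-dT/dz$. The index equals 1 only for a monodisperse film. For bounded sizes it tends, as $z\to0$, to $\langle R^4\rangle_\mu/\langle R^2\rangle_\mu^2$, with $\mu$ normalized to unit mass.

**Theorem 1.** *Let $F$ be of class $(p_-,p_+)$ and let $\mu$ be arbitrary. Then $\hat p\ge p_-$. If $\hat p>p_+$, put*

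$$C=\sqrt{\frac{\hat p-p_+}{1+p_+}},\qquad \Delta=\frac{C}{1-p_-\hat\sigma(1+C^2)} . \tag{12}$$

*Then the denominator is positive, and for some $z_*\in(z_1,z_3)$,*

$$\boxed{\ \Pi(z_*)\ge1+\Delta^2,\qquad \Lambda\ge\Delta+\sqrt{1+\Delta^2}>1.\ } \tag{13}$$

**Proof.** *Step 1: slope and curvature of the mixture.* Fix $z>0$. Let $E$ be the average with weights proportional to $F(zR^2)\,d\mu$. Since $\sigma_F$ and $p_F$ are bounded, Eq. (2) may be differentiated twice under the integral. This gives

$$\sigma_T=E[s],\qquad (1+p_T)\,\sigma_T^2=E[(1+p_F)s^2].$$

Writing $\operatorname{Var}s=\chi^2\sigma_T^2$, we obtain

$$(1+p_-)(1+\chi^2)\le1+p_T\le(1+p_+)(1+\chi^2). \tag{14}$$

In particular, $p_T\ge p_-$.

*Step 2: from slopes to sizes.* Put $\omega=s/(1-p_-s)$ and $g=s(1-p_-s)>0$. By Eq. (7),

$$\frac{d\ln\omega}{d\ln R^2}=\frac{1-s\,p_F}{1-s\,p_-}. \tag{15}$$

By Eq. (8), this derivative lies in $[-1,1]$. For two sizes $R$ and $\tilde R$, a direct computation then gives

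$$(s-\tilde s)^2=g\tilde g\left(\frac{\omega}{\tilde\omega}+\frac{\tilde\omega}{\omega}-2\right)\le g\tilde g\left(\frac{R^2}{\tilde R^2}+\frac{\tilde R^2}{R^2}-2\right).$$

Averaging independently over $R$ and $\tilde R$ yields $\operatorname{Var}s\le(E[g])^2(\Pi-1)$. Moreover $E[g]=\sigma_T[1-p_-\sigma_T(1+\chi^2)]$, which is positive. Hence

$$\Pi(z)-1\ge\frac{\chi^2}{[1-p_-\sigma_T(1+\chi^2)]^2}. \tag{16}$$

*Step 3: from three values to a derivative.* The integrals of $1/y_T$ and $1/y_{\hat T}$ both equal $u_1$ on $[z_1,z_2]$, and both equal $u_2$ on $[z_2,z_3]$. So $y_T-y_{\hat T}$ vanishes at some $z'\in(z_1,z_2)$ and some $z''\in(z_2,z_3)$. By Rolle's theorem, $p_T=\hat p$ somewhere between them. Step 1 gives $\hat p\ge p_-$.

Let $z_*$ minimize $y_T-y_{\hat T}$ on $[z',z'']$, taking $z_*=z'$ if the minimum is zero. At $z_*$ this difference is nonpositive and its derivative is nonnegative. Since $y_{\hat T}$ is linear and positive, $\sigma_{\hat T}$ is monotone on $[z_1,z_3]$. Therefore

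$$p_T(z_*)\ge\hat p,\qquad \sigma_T(z_*)\ge\sigma_{\hat T}(z_*)\ge\hat\sigma .$$

If $\hat p>p_+$, Eq. (14) gives $\chi\ge C$ at $z_*$. The positive bracket in Eq. (16) is then at most the denominator in Eq. (12). This proves the positivity of that denominator and the bound on $\Pi$.

Finally, Kantorovich's inequality [15] states that $\langle X\rangle\langle X^{-1}\rangle\le(m+M)^2/4mM$ when $0<m\le X\le M$. With $X=R^2$ it gives $\Pi-1\le(\Lambda-\Lambda^{-1})^2/4$, and the bound on $\Lambda$ follows. ∎

**Sharpness.** For the Fisher–Burford form factor, $p_-=p_+=2/D$ and the right side of Eq. (15) is 1. Equations (14) and (16) are then equalities for every distribution and every $q$. As the three points merge at any $z$, we have $\hat p\to p_T$ and $\hat\sigma\to\sigma_T$. The bound on $\Pi$ thus becomes an exact formula, whatever the width. The bound on $\Lambda$ is attained by two populations of equal weight.

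The same equalities hold in the limit $z\to0$, for bounded sizes, whenever $p_F(0)=p_+$. We show next that this includes Teixeira's form factor.

### III.2. The Constants of the Fractal Form Factors.

**Theorem 2.** *The form factors in Table II are of class $(p_-,p_+)$, with the constants shown.*

**Table II.** Constants entering Theorem 1. For $1<D<2$, row (i) with $d=3$ is the bulk model of Ref. [3], and row (ii) with $d=2$ is its planar counterpart.

| | Form factor | Range | $p_-$ | $p_+$ |
|---|---|---|---|---|
| (i) | Exponential cutoff | $1\le D\le d-1$ | $2/D$ | $\dfrac{d(D+2)(D+3)}{(d+2)D(D+1)}-1$ |
| (ii) | Exponential cutoff | $1\le d-1<D<d$ | 0 | $2/D$ |
| (iii) | Gaussian cutoff, $d=3$ | $1<D\le2$ | 0 | $\dfrac{2(D+4)}{5D}$ |
| (iv) | Fisher–Burford | $D>0$ | $2/D$ | $2/D$ |
| (v) | Any function (4) | $D>0$ | 0 | $2/D$ |

Bounds on $p_F$ for the functions (3) are inequalities of Turán type. Related ones are obtained from power series in Refs. [16,17]. We give direct proofs, using only standard hypergeometric formulas [18].

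**Proof.** We drop the subscript $F$. By Euler's integral, the functions (3) are averages of $(1+zt)^{-b}$ and $e^{-zt}$ over a beta distribution with parameters $(a,c-a)$. All five form factors are therefore Laplace transforms of probability distributions. Hence $F>0$ and $F'<0$, and the Cauchy–Schwarz inequality gives $p\ge0$. For the exponential cutoff, Euler's integral also gives $\sigma\le b$. Case (iv) is immediate.

*Exponential cutoff.* The hypergeometric equation becomes

$$z(1+z)(1+y')=[c+(a+b+1)z]\,y-ab\,y^2 . \tag{17}$$

Put $v=y-z/a$, so that $v'=p-1/a$ and $v(0)=c/ab$. Since $b=a+\frac12$,

$$z(1+z)v'=z\left[\frac{c-a-1}{a}+\frac v2\right]+v(c-abv). \tag{18}$$

At a zero $z>0$ of $v'$, differentiating Eq. (18) gives

$$z^2(1+z)\,v''=v(abv-c). \tag{19}$$

From the Taylor series,

$$1+p(0)=\frac{(1+1/a)(1+1/b)}{1+1/c}.$$

So $v'(0)$ has the sign of $c-b$, and in row (i) the tabulated $p_+$ equals $p(0)$.

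*Case (i).* If $D=d-1$, then $b=c$ and $F$ is the Fisher–Burford function. Otherwise $v'(0)>0$. At a first zero of $v'$ we would have $v>c/ab$ and $v''\le0$, contradicting Eq. (19). Hence $p>1/a$ everywhere.

Differentiating Eq. (17) twice gives

$$z(1+z)p''+M(z)\,p'=-2(ap-1)(bp-1)<0,$$

where $M=2-c+(3-a-b)z+2aby$. Since $M(0)=c+2$, we have $p'(0)<0$. A first zero of $p'$ would require $p''\ge0$, which this equation forbids. So $p$ decreases, and $1/a<p\le p(0)$. Also $y$ is concave, so $y\ge zp$. Thus $\sigma(p+p_-)\le2\sigma p\le2$.

*Case (ii).* Now $v'(0)<0$ and $c-a-1<0$. At a first zero of $v'$ we would have $v<c/ab$ and $v''\ge0$. If $v>0$ there, Eq. (19) is contradicted. If $v\le0$, the right side of Eq. (18) is strictly negative, again a contradiction. Hence $p<1/a$ and $\sigma p\le b/a\le2$.

*Case (iii).* Here $c=3/2$. Put $\varepsilon=(D-1)/2\in(0,\frac12]$, $W=z-ay$ and $\eta=ap-1=-W'$. Kummer's equation gives

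$$z\eta=z(W-\varepsilon)-W(c+W). \tag{20}$$

We first show that $W<2\varepsilon$. By Kummer's transformation,

$$ay=\frac{\sum_n(c+n)A_nz^n}{\sum_nA_nz^n},\qquad A_n=\frac{(1-\varepsilon)_n}{n!\,(c+1)_n}.$$

Therefore

$$(2\varepsilon-W)\sum_{n\ge0}A_nz^n=c+2\varepsilon+\varepsilon\sum_{n\ge1}\frac{n-c-2\varepsilon}{n(c+n)}A_{n-1}z^n .$$

Only the terms $n=1$ and $n=2$ can be negative. For $z\le5$ they contribute at least $-3\varepsilon$ and $-\varepsilon$, so the right side is at least $\frac32-2\varepsilon>0$. For $z>5$, Eq. (20) gives $W'<0$ wherever $W=2\varepsilon$. So $W$ never reaches that value.

Next, $\eta(0)=(1-\varepsilon)/(c+1)-1<0$, and differentiating Eq. (20) gives

$$z\eta'=W-\varepsilon-\eta\,(z+1-c-2W).$$

Suppose that $\eta$ reaches the value $\varepsilon/(c+1)$. At the first such point, $\eta'\ge0$. There are two possibilities.

- If $W\le\varepsilon$, use $ay\ge ay(0)=c$, that is, $z\ge c+W$. Then $z+1-c-2W\ge1-W>0$, so $\eta'<0$.
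- If $W>\varepsilon$, Eq. (20) and $W-\varepsilon<W/2$ give $z>2(c+W)$. Then $z+1-c-2W>c+1$, and again $\eta'<0$.

Both are contradictions. Hence $\eta<(D-1)/5$, which is the stated bound on $p$. Finally, $\sigma=a(1+W/ay)\le5a/3$ and $ap\le6/5$, so $\sigma p\le2$.

*Case (v).* We use a classical crossing argument [19]. Let $m(t)$ be the probability density proportional to $e^{-zt}t^{a-1}H(t)$, so that $1+p=\langle t^2\rangle_m/\langle t\rangle_m^2$. Let $\gamma(t)$ be the gamma density of shape $a$ with the same mean.

The ratio $m/\gamma$ is log-concave. So $m-\gamma$ is nonnegative on an interval $(t_1,t_2)$ and nonpositive outside it. If $t_2=\infty$, equality of the masses and means forces $m=\gamma$. Otherwise

$$\int(t-t_1)(t-t_2)(m-\gamma)\,dt\le0 .$$

In either case the second moment of $m$ is at most that of $\gamma$, so $p\le1/a$. Also $z^aF=\int e^{-x}x^{a-1}H(x/z)\,dx$ is nondecreasing. Hence $\sigma\le a$ and $\sigma p\le1$. ∎

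The values of $p_+$ in rows (i), (iv) and (v) are attained. The value in row (ii) cannot be lowered either, because $p\le p_+$ implies $F=O(z^{-1/p_+})$, while $F$ decays as $z^{-D/2}$. We do not claim that row (iii) is optimal.

**An unknown additive constant.** To obtain $T$ from Eq. (1), one must subtract the constant term of $I/P$. A fourth intensity removes this need.

Suppose that the values of $I/P$ at $z_1<\dots<z_4$ lie on a curve $B+A(z+t)^{-\alpha}$, with $A$, $\alpha$ and $z_1+t$ positive. By Rolle's theorem, $-T'$ is proportional to $(z+t)^{-\alpha-1}$ at three intermediate points. Now $-T'$ has the form (2), with the same cluster sizes and the form factor $F'/F'(0)$. In every row except (iii), this is the original form factor with $(D,d)$ replaced by $(D+2,d+2)$.

The bound on $\Lambda$ therefore holds with the shifted constants and

$$\hat p=\frac1{\alpha+1},\qquad \hat\sigma=(\alpha+1)\min_{z\in\{z_1,z_4\}}\frac{z}{z+t}, \tag{21}$$

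whatever the additive constant in $I/P$.

### III.3. The Three Films.

Table III follows by substituting the parameters of Table I into Eqs. (5), (9) and (10).

**Table III.** Three-intensity parameters.

| Film | $q$ (nm⁻¹) | $\Sigma(q)$ | $u_1$ | $u_2$ | $\hat p$ | $\hat\sigma$ |
|---|---|---|---|---|---|---|
| 1 | 0.14, 0.41, 1.00 | 0.6219, 0.8154, 0.8637 | 1.5558 | 1.4581 | 1.198 | 0.600 |
| 2 | 0.14, 0.24, 0.41 | 0.2751, 0.4101, 0.5513 | 0.4738 | 0.5718 | 1.660 | 0.371 |
| 3 | 0.14, 0.24, 0.41 | 0.3306, 0.4978, 0.6482 | 0.5017 | 0.6410 | 1.416 | 0.377 |

**a) Film 1**

For form factors (i) and (iv), the inequality $\hat p\ge p_-$ gives

$$D\ge2/\hat p\approx1.67$$

for every size distribution. The reported $D=1.70$ is thus close to the smallest value that the curve allows.

Monodispersity, however, cannot be deduced, even from exact data at all $q$. Let $G_\nu$ be a gamma variable of shape $\nu$, and $B_{\nu,\nu'}$ a beta variable. The pair distance is distributed as $\xi G_D$ for the exponential cutoff, and as $2R\sqrt{G_{D/2}}$ for the Gaussian cutoff. With independent factors, the following standard identities hold in distribution:

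$$G_D=B_{D,\,D'-D}\,G_{D'}\quad(D'>D),\qquad G_D=2\sqrt{G_{D/2}\,G_{(D+1)/2}}. \tag{22}$$

Both are checked by comparing moments, the second through the duplication formula.

The first identity shows that a monodisperse curve of dimension $D$ is exactly a polydisperse curve of any larger dimension $D'$, with sizes $\xi B_{D,D'-D}$.

The second shows that it is also exactly a curve of the same dimension with Gaussian cutoff and $d\mu\propto R^De^{-R^2/\xi^2}dR$. Since the cluster mass is $N\propto R^D$ and $\mu$ carries the weight $N^2$, the number of clusters of mass $N$ is

$$n(N)\propto N^{-(2-1/D)}\exp[-(N/N_0)^{2/D}], \tag{23}$$

where $N_0$ is the mass at $R=\xi$. This is an exact form of the effect discussed in Refs. [8,9]. The function $T$ of film 1 is reproduced, up to normalization, by a broad power law with exponent 1.41.

**b) Films 2 and 3**

For these films $\hat p$ exceeds $p_+$ in every row of Table II. Theorem 1 gives the bounds in Table IV.

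**Table IV.** Lower bounds on $\Lambda$, rounded down, at the reported values of $D$.

| Form factor | Film 2: $p_+$ | Film 2: $\Lambda\ge$ | Film 3: $p_+$ | Film 3: $\Lambda\ge$ |
|---|---|---|---|---|
| (i) Exponential, bulk | 1.364 | 1.96 | 1.284 | 1.55 |
| (ii) Exponential, planar | 1.235 | 1.52 | 1.183 | 1.37 |
| (iii) Gaussian, bulk | 1.388 | 1.39 | 1.347 | 1.18 |
| (iv) Fisher–Burford | 1.235 | 2.34 | 1.183 | 1.83 |
| (v) Any function (4) | 1.235 | 1.52 | 1.183 | 1.37 |

With the form factor of Ref. [3], Eq. (13) also gives $\Pi\ge1.53$ for film 2 and $\Pi\ge1.20$ for film 3.

The conclusion does not need the fitted values of $D$. Each $p_+$ decreases with $D$, and all five are below $\hat p$ for

$$1.41\le D<2\quad\text{(film 2)},\qquad 1.58\le D<2\quad\text{(film 3)}.$$

Some lower bound on $D$ is indispensable, because a monodisperse Fisher–Burford curve with $D=2/\hat p$ passes through the three values. For form factors (i) and (iv), film 1 supplies a sufficient bound if the three films share one fractal dimension.

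Measurement errors are easily included. If each $\ln T(z_i)$ is uncertain by $\delta$, the smallest possible $\hat p$ follows from Eq. (9) with $u_1-2\delta$ and $u_2+2\delta$. At the reported values of $D$, polydispersity remains established in all five rows for $\delta=0.015$ in film 2 and $\delta=0.005$ in film 3.

The number of populations is not determined. Applying Eq. (23) to each fitted population reproduces the same $T$ with

$$n(N)\propto N^{-(2-1/D)}\left[K_1e^{-(N/N_1)^{2/D}}+K_2e^{-(N/N_2)^{2/D}}\right],\qquad K_1,K_2>0 .$$

This distribution decreases monotonically and has no peaks.

## IV. Discussion and Conclusions.

Theorems 1 and 2 turn the detection of polydispersity in fractal aggregates into a calculation with three intensities. A monodisperse sample must give a convex plot of $T^{-p_+}$ against $q^2$. Any concavity yields, through Eq. (13), a lower bound on the spread of sizes. For Fisher–Burford clusters, the local slope and curvature give the index $\Pi$ exactly at every $q$.

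For the PMMA–Au films, this strengthens one half of the conclusion of Ref. [3] and removes the support for the other. The curves of films 2 and 3 require polydisperse clusters for all five kinds of form factor, including planar ones, and over a wide range of $D$. On the other hand, all three curves are reproduced exactly by continuous mass distributions with nearly the same exponent, $2-1/D\approx1.4$. The curves therefore do not establish a transition to monodispersity with increasing dose.

The analysis keeps two assumptions of Ref. [3]: different clusters scatter independently, and the clusters of a film share one form factor. The first is least secure for the percolating film. Cutoffs outside Table II require their own check of Eq. (8), and oscillating form factors are not covered.

The numbers in Section III.3 refer to the published fitted curves. They carry over to the measurements only to the extent that the true $T$ agrees with those curves within the stated tolerances. A residual flat background would imitate small clusters, so the four-intensity form (21) is the appropriate test for the raw data.
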